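\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SQC}{\mathcal{SQC}}
\newcommand{\by}{\boldsymbol y}
\newcommand{\eps}{\varepsilon}

\title[A Kreiss theorem for infinite tensor products]{On similarity to contraction semigroups: a Kreiss theorem for infinite tensor products}
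\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03, 47A65; Secondary 47A80, 15A60, 42A55}
\keywords{infinite tensor products, semigroups, similarity, contractions, Kreiss matrix theorem, Riesz products}

\begin{document}

\begin{abstract}
We prove that a tensor product of $d\times d$ matrices with power bound $M$ is similar to a contraction, with a similarity constant that depends on $d$ and $M$ but not on the number of factors. It follows that an infinite tensor product of $C_0$-semigroups on spaces of bounded dimension is similar to a contraction semigroup if and only if it is bounded. For such factors this closes the gap between the sufficient and the necessary conditions of Oliva-Maza and Tomilov. The proof combines a new similarity criterion for tensor products of arbitrary operators with a refinement of the Kreiss matrix theorem that is accurate at all time scales simultaneously. We also show that for unrestricted factors the gap is real: summability of the logarithms of the similarity constants cannot be relaxed, even if the tensor product is bounded by a constant arbitrarily close to one.
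\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A semigroup on a Hilbert space is much easier to study once it has been made contractive by a change of inner product. Boundedness is the obvious necessary condition for such a change. In finite dimensions it is also sufficient, and the Kreiss matrix theorem \cite{Kreiss,RM} bounds the cost of the change in terms of the dimension and the bound of the semigroup. In infinite dimensions it is not sufficient, by the examples of Foguel \cite{Foguel} and Packel \cite{Packel}, and accordingly the constant in Kreiss's theorem must grow with the dimension. See \cite{MS,Bourgain} for estimates and \cite{Paulsen,Pisier,OT0} for the general theory. Infinite tensor products of matrices lie between these two situations. They act on infinite-dimensional spaces but are assembled from pieces of fixed size, and we determine on which side they fall.

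For a semigroup $\cT=(T(t))_{t\ge0}$ on a Hilbert space $H$, put
\[
\cC(\cT):=\inf\bigl\{\|R\|\,\|R^{-1}\|:\ \|RT(t)R^{-1}\|\le1\text{ for all }t\ge0\bigr\}\in[1,\infty],
\]
and define $\cC(A)$ for a single operator $A$ in the same way. We write $\cT\in\SC(H)$ if $\cC(\cT)<\infty$, and $\cT\in\SQC(H)$ if $(e^{-\omega t}T(t))_{t\ge0}\in\SC(H)$ for some $\omega\in\RR$.

Oliva-Maza and Tomilov showed in \cite{OT1} that a finite tensor product of semigroups is in $\SC$ exactly when its factors are, after the factors have been multiplied by exponentials whose product is one. In \cite{OT2} they took up incomplete infinite tensor products $\cT=\bigotimes^{\by}_{n}\cT_n$. Up to the same kind of rescaling, their main result \cite[Theorem 7.3]{OT2} reads
\begin{equation}\label{eq:gap}
\prod_{n}\cC(\cT_n)<\infty\quad\Longrightarrow\quad\cT\in\SC\quad\Longrightarrow\quad\sup_n\cC(\cT_n)<\infty .
\end{equation}
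They also showed that neither arrow can be reversed, already for $2\times2$ factors \cite[Theorem 7.8]{OT2}. This leaves open which infinite tensor products are similar to contraction semigroups, even when all factors act on $\CC^2$. Their counterexample to the converse of the second implication is an unbounded semigroup. It therefore also remains open whether the condition on the left of \eqref{eq:gap} can be weakened for bounded products.

We answer the first question for factors of bounded dimension, and for two larger classes of factors. We answer the second question in full.

\subsection{Main results}

The core of the paper is the following statement on matrices.

\begin{theorem}\label{thm:matrix}
For every $d\in\NN$ and $M\ge1$ there is a constant $K(d,M)$ with the following property. If $N\in\NN$, if $A_1,\dots,A_N$ are square matrices of size at most $d$, and if $A=A_1\otimes\dots\otimes A_N$ satisfies $\sup_{k\ge0}\|A^k\|\le M$, then
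\[
\cC(A)\le K(d,M).
\]
\end{theorem}

For $N=1$ this is Kreiss's theorem. The point is that $K(d,M)$ does not depend on $N$, although $A$ may have size $d^N$. In general no product of similarities of the factors achieves such a bound, since \cite[Theorem 7.8(i)]{OT2} gives uniformly bounded products for which $\prod_{n\le N}\cC(A_n)\to\infty$.

Call an operator \emph{$d$-subhomogeneous} if all irreducible representations of the unital $C^*$-algebra it generates have dimension at most $d$. Examples are operators on spaces of dimension at most $d$ and Fourier multipliers on $L^2(\RR^m;\CC^d)$. The latter include the solution operators of well-posed $d\times d$ systems of evolution equations with constant coefficients.

\begin{theorem}\label{thm:main}
Let $\cT_n=(T_n(t))_{t\ge0}$ be semigroups on Hilbert spaces $H_n$, $n\in\NN$. Suppose that their complete tensor product, or one of their incomplete tensor products, is a $C_0$-semigroup $\cT$ on the corresponding space $H$. Assume one of the following.
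\begin{enumerate}
\item[(a)] There is $d\in\NN$ such that all the operators $T_n(t)$ are $d$-subhomogeneous.
\item[(b)] For each $n$ there is an orthogonal decomposition $H_n=H_n'\oplus H_n''$, with $H_n'\ne\{0\}$, in which
\[
T_n(t)=\begin{pmatrix}U_n(t)&*\\0&V_n(t)\end{pmatrix},\qquad U_n(t)\text{ unitary},\quad\|V_n(t)\|\le1 .
\]
\end{enumerate}
Then
\[
\cT\in\SC(H)\quad\Longleftrightarrow\quad M:=\sup_{t\ge0}\prod_{n\in\NN}\|T_n(t)\|<\infty .
\]
In that case $\cC(\cT)$ is bounded in terms of $d$ and $M$ under \textup{(a)}, and in terms of $M$ under \textup{(b)}. The same holds for the powers of a nonzero infinite tensor product of operators. Under \textup{(a)}, $\cT$ always belongs to $\SQC(H)$.
\end{theorem}

The criterion involves neither rescalings nor similarity constants, only the norms of the factors. The last assertion has no analogue for general $C_0$-semigroups \cite{Chernoff}.

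One might hope that for arbitrary factors a bounded product is in $\SC$ as soon as $\sup_n\cC(\cT_n)<\infty$. Failing that, the examples in \cite{OT2} and Kakutani's theorem on product measures \cite{Kakutani} suggest the condition $\sum_n(\log\cC(\cT_n))^2<\infty$. Both guesses are wrong.

\begin{theorem}\label{thm:sharp}
Let $\delta>0$, and let $c_n>0$ satisfy $\sum_nc_n=\infty$. There are matrices $A_n$ and unit vectors $y_n$ with $A_ny_n=y_n$ such that
\[
\log\cC(A_n)\le c_n\quad(n\in\NN),\qquad\prod_{n\in\NN}\,\sup_{k\ge0}\|A_n^k\|\le1+\delta,
\]
while $\bigotimes^{\by}_nA_n$ is not polynomially bounded, and hence not similar to a contraction. Likewise, there are $C_0$-semigroups $\cT_n$ fixing unit vectors $y_n$ such that $\log\cC(\cT_n)\le c_n$, the product $\bigotimes_n^{\by}\cT_n$ is a $C_0$-semigroup bounded by $1+\delta$, and this product is not in $\SC$.
\end{theorem}

So the bounds $\log\cC(\cT_n)\le c_n$ force every bounded tensor product into $\SC$ if and only if $\sum_nc_n<\infty$. In particular, some structural assumption is needed in Theorem~\ref{thm:main}. We do not obtain a necessary and sufficient condition for completely arbitrary factors.

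\subsection{Methods and organization}

The sufficient condition in \eqref{eq:gap} comes from tensoring contractive norms. We build a norm of a different kind. A contractive norm for one factor records, step by step, the energy that the factor dissipates. Heuristically, our norm on the tensor product measures the energy present when the \emph{first} of the factors dissipates. This works if the dissipation in each factor is comparable with the actual decay of the original norm, up to errors whose sum over the factors is bounded at each fixed time. The errors of different factors may peak at different times, and this is the gain over \eqref{eq:gap}. The resulting criterion is Theorem~\ref{thm:criterion}. It holds for arbitrary operators and contains the first implication in \eqref{eq:gap}.

To apply the criterion to matrices we need a contractive norm whose error at time $k$ is controlled by the excess $\|A^j\|^2-1$ averaged over times $j$ of order $k$. The classical theorem gives no such information, and the necessary refinement is Theorem~\ref{thm:kreiss}. A single time scale is handled with a finite-dimensional model space. Finitely many scales are combined by parallel sums \cite{AD}, and Helly's theorem then gives all scales at once. The return from averages to individual times uses a form of Tur\'an's first main theorem \cite{Turan}.

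Theorem~\ref{thm:sharp} transfers to operators a feature of Riesz products that lies behind the Wiener--Pitt phenomenon \cite{GM}: their Fourier coefficients can be small while their convolution powers stay far apart. It also uses conditional bases of exponentials in weighted $L^2$ spaces, in the tradition of \cite{MS,KL}.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:criterion} contains the criterion and Section~\ref{sec:kreiss} the refined Kreiss theorem. Theorems~\ref{thm:matrix} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\medskip
\noindent\textbf{Notation.} Hilbert spaces are complex, and $\LL(H)$ is the algebra of bounded operators on $H$. Scalars are identified with multiples of the identity $I$, and ``positive'' means positive semidefinite. For a self-adjoint operator $X$ we put $X[x]:=\langle Xx,x\rangle$. Normalized Lebesgue measure on the unit circle $\TT$ is denoted by $dm$.

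\section{Preliminaries on similarity constants and tensor products}\label{sec:prelim}

By weak compactness, $\cC(A)\le C$ if and only if there is an operator $P$ with
\begin{equation}\label{eq:lyap}
I\le P\le C^2,\qquad A^*PA\le P .
\end{equation}
The same is true for semigroups.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item[(i)] If $\|V\|\le1$, then $\cC(A\otimes V)\le\cC(A)$.
\item[(ii)] If $A_i\to A$ strongly and $\cC(A_i)\le C$ for all $i$, then $\cC(A)\le C$.
\item[(iii)] If $\cT$ is a $C_0$-semigroup and $\cC(T(h))\le C$ for all small $h>0$, then $\cC(\cT)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $P$ in \eqref{eq:lyap} by $P\otimes I$. For (ii), let $P_i$ satisfy \eqref{eq:lyap} for $A_i$, and let $P$ be a weak cluster point. Since $A_ix\to Ax$ in norm, $P_i[A_ix]\le P_i[x]$ gives $P[Ax]\le P[x]$. For (iii), let $P_h$ correspond to $T(h)$, and argue in the same way with $T(h\lfloor t/h\rfloor)x\to T(t)x$ as $h\to0$.
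\end{proof}

We refer to \cite[Section 5]{OT2} for the definitions of infinite tensor products, and we use only the following facts. Let $A$ be a well-defined nonzero complete or incomplete tensor product of operators $A_n$, and put $A^{(N)}:=A_1\otimes\dots\otimes A_N$. Then there are contractions $V_N$ on the product of the remaining spaces such that
\begin{equation}\label{eq:sections}
A^{(N)}\otimes V_N\to A\ \text{ strongly},\qquad\|A^k\|=\prod_{n\in\NN}\|A_n^k\|\quad(k\in\NN);
\end{equation}
see \cite[Proposition 5.1, Theorem 6.2, Lemma 6.7]{OT2}. If the $A_n$ fix unit vectors $y_n$ and $\prod_n\|A_n\|<\infty$, then $\bigotimes_n^{\by}A_n$ is well defined and nonzero \cite[Theorem 6.2]{OT2}. If $C_0$-semigroups $\cT_n$ fix the $y_n$ and $\sup_t\prod_n\|T_n(t)\|<\infty$, then $\bigotimes^{\by}_n\cT_n$ is a $C_0$-semigroup \cite[Proposition 6.12]{OT2}.

We also need two classical theorems. The first is a part of the Kreiss matrix theorem \cite{Kreiss}, \cite[Section 4.9]{RM}: if $A$ is a $d\times d$ matrix and $\sup_k\|A^k\|\le M$, then $\cC(A)$ is bounded in terms of $d$ and $M$. The second is Paulsen's formula \cite[Chapter 9]{Paulsen},
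\begin{equation}\label{eq:paulsen}
\cC(A)=\sup\bigl\{\|p(A)\|:\ p\text{ a matrix-valued polynomial},\ \max_{\TT}\|p\|\le1\bigr\}.
\end{equation}

Finally, the \emph{parallel sum} $X:Y$ of two positive matrices is the positive matrix given by
\[
(X:Y)[x]=\min\{X[u]+Y[v]:\ u+v=x\}.
\]
It is dominated by both $X$ and $Y$, and it equals $(X^{-1}+Y^{-1})^{-1}$ when both are invertible \cite{AD}.

\section{A dissipation criterion for tensor products}\label{sec:criterion}

In this section the factors are arbitrary Hilbert space operators. We first prove the criterion and then give two applications that need no further preparation.

\subsection{The criterion}

\begin{definition}\label{def:diss}
Let $K\ge1$ and $\eta:\NN\to[0,\infty)$. An operator $A\in\LL(H)$ has \emph{comparable dissipation with constant $K$ and error $\eta$} if there is a positive $W\in\LL(H)$ such that the operators
\[
Q(k):=A^{*k}A^k,\qquad G(k):=\sum_{j=0}^{k-1}A^{*j}WA^j
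\]
satisfy, for all $k\ge1$,
\begin{gather}
K^{-1}G(k)-\eta(k)\le I-Q(k)\le KG(k)+\eta(k),\label{eq:D1}\\
Q(k)+G(k)\ge K^{-1}.\label{eq:D2}
\end{gather}
\end{definition}

For a contraction one can take $W=I-A^*A$, and then $G(k)=I-Q(k)$.

\begin{theorem}\label{thm:criterion}
Let $A_1,\dots,A_N$ have comparable dissipation with a common constant $K$ and errors $\eta_1,\dots,\eta_N$. Suppose that
\[
\sum_{n=1}^N\eta_n(k)\le L,\qquad k\ge1 .
\]
Then $\cC(A_1\otimes\dots\otimes A_N)$ is bounded by a constant depending only on $K$ and $L$.
\end{theorem}

\begin{proof}
Let $W_n,Q_n,G_n$ be as in Definition~\ref{def:diss}, with $Q_n(0)=I$, $G_n(0)=0$ and $\eta_n(0)=0$. Put
\[
\kappa:=\frac1{2K(1+L)},\qquad b:=K+\frac K\kappa(K+L+2),
\]
and
\[
Y_n(k):=Q_n(k)+\kappa G_n(k),\qquad E_n(k):=I-\kappa G_n(k),\qquad F_n(k):=(I+bG_n(k))^{-1}.
\]

\smallskip
\noindent\textbf{Step 1. Estimates for one factor.} We omit $n$ and $k$, and claim that
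\begin{equation}\label{eq:sandwich}
(1+b\eta)^{-1}F\le Y\le(1+2\eta)E .
\end{equation}
By \eqref{eq:D1}, $G\le K(1+L)$, so $E\ge\frac12$. Since $2\kappa\le K^{-1}$, the same inequality gives $Y\le E+\eta$. This proves the upper estimate.

Now let $X:=I-Y$. Then $-\eta\le X\le I$ and $X\le KG+\eta$. The first of these gives $X^2\le X+(1+L)\eta$ by the functional calculus. Moreover, $Y\ge\kappa/K$ by \eqref{eq:D2}. Hence
\[
Y^{-1}=I+X+XY^{-1}X\le I+X+\frac K\kappa X^2\le I+bG+b\eta\le(1+b\eta)(I+bG).
\]
Taking inverses proves the lower estimate.

\smallskip
\noindent\textbf{Step 2. The norm.} For a family $X=(X_n(k))$ of positive operators and an operator $Z$ on the $n$-th space, write
\[
\mathbf X(k):=\bigotimes_{n=1}^NX_n(k),\qquad
\Lambda^X_{n,k}(Z):=\bigotimes_{i<n}X_i(k+1)\otimes Z\otimes\bigotimes_{i>n}X_i(k).
\]
By telescoping,
\begin{equation}\label{eq:tele}
\sum_{n=1}^N\Lambda^X_{n,k}\bigl(X_n(k)-X_n(k+1)\bigr)=\mathbf X(k)-\mathbf X(k+1).
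\end{equation}
Let $W_n(k):=A_n^{*k}W_nA_n^k=G_n(k+1)-G_n(k)$, and define
\[
P_l:=\sum_{k=0}^{l-1}\sum_{n=1}^N\Lambda^Y_{n,k}(W_n(k))+\mathbf Y(l),\qquad l\ge1 .
\]
We have $A_n^*Y_n(k)A_n=Y_n(k+1)-\kappa W_n\le Y_n(k+1)$ and $A_n^*W_n(k)A_n=W_n(k+1)$. Tensor products of positive operators are monotone in each factor. Therefore $A:=A_1\otimes\dots\otimes A_N$ satisfies
\begin{equation}\label{eq:super}
A^*P_lA\le P_{l+1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Upper bound.} We have $\kappa W_n(k)=E_n(k)-E_n(k+1)$. So \eqref{eq:sandwich} and \eqref{eq:tele} give
\[
P_l\le\frac{e^{4L}}\kappa\bigl(I-\mathbf E(l)\bigr)+e^{2L}\,\mathbf E(l)\le\frac{e^{4L}}\kappa .
\]

\smallskip
\noindent\textbf{Step 4. Lower bound.} The operators $F_n(k)$ decrease with $k$, and
\[
Z_n(k):=bG_n(k)-\bigl(I-F_n(k)\bigr)\ge0,\qquad Z_n(0)=0 .
\]
Summation by parts yields
\[
\sum_{k=0}^{l-1}\Lambda^F_{n,k}\bigl(Z_n(k+1)-Z_n(k)\bigr)
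=\Lambda^F_{n,l-1}(Z_n(l))+\sum_{k=1}^{l-1}\bigl(\Lambda^F_{n,k-1}-\Lambda^F_{n,k}\bigr)(Z_n(k))\ge0 .
\]
Summing over $n$ and using \eqref{eq:tele}, we get
\[
b\sum_{k=0}^{l-1}\sum_{n=1}^N\Lambda^F_{n,k}(W_n(k))\ge I-\mathbf F(l).
\]
Together with \eqref{eq:sandwich}, this gives
\[
P_l\ge\frac{e^{-2bL}}b\bigl(I-\mathbf F(l)\bigr)+e^{-bL}\,\mathbf F(l)\ge\frac{e^{-2bL}}b .
\]

Let $P$ be a weak cluster point of the Ces\`aro means of $(P_l)$. It obeys the bounds of Steps 3 and 4, and $A^*PA\le P$ by \eqref{eq:super}. Thus $\cC(A)^2\le b\kappa^{-1}e^{(4+2b)L}$.
\end{proof}

\subsection{First applications}

\begin{remark}\label{rem:product}
Suppose that $P$ satisfies \eqref{eq:lyap}, and take $W=P-A^*PA$. Then
\[
G(k)-(I-Q(k))=(P-I)-A^{*k}(P-I)A^k,\qquad C^2Q(k)+G(k)\ge P .
\]
So $A$ has comparable dissipation with constant $C^2$ and constant error $C^2(C^2-1)$. The sufficient condition $\prod_n\cC(A_n)<\infty$ thus corresponds to errors that do not depend on time.
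\end{remark}

\begin{proposition}\label{prop:triangular}
For $n=1,\dots,N$, let $A_n=\left(\begin{smallmatrix}U_n&*\\0&V_n\end{smallmatrix}\right)$, where $U_n$ is unitary on a nonzero space and $V_n$ is a contraction. If $A=A_1\otimes\dots\otimes A_N$ satisfies $\sup_k\|A^k\|\le M$, then $\cC(A)$ is bounded in terms of $M$ alone.
\end{proposition}

\begin{proof}
The numbers $\eps_n(k):=\|A_n^k\|^2-1$ are nonnegative, so $\sum_n\eps_n(k)\le M^2-1$. By Theorem~\ref{thm:criterion}, it suffices to show that $A_n$ has comparable dissipation with constant $2M^2+1$ and error $2\eps_n$.

Fix $n$ and $k$, drop the index $n$, and write $\eps=\eps_n(k)$. Take $W=0\oplus(I-V^*V)$. For $x=(u,v)$, write $A^kx=(U^ku+w,V^kv)$, where $w$ depends only on $v$. With $g:=G(k)[x]=\|v\|^2-\|V^kv\|^2$, we have
\[
(I-Q(k))[x]=g-2\operatorname{Re}\langle U^ku,w\rangle-\|w\|^2 .
\]
This is at least $-\eps\|x\|^2$ for every $u$. Minimizing over $u$ gives
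\[
\|w\|^2\le\frac{\eps s}{1+\eps},\qquad s:=g+\eps\|v\|^2 ;
\]
if $\eps=0$, this says that $w=0$. Hence $2\|u\|\|w\|\le2\eps\|u\|^2+s/(2+2\eps)$, and so
\[
\bigl|(I-Q(k))[x]-g\bigr|\le\Bigl(1-\frac1{2M^2}\Bigr)g+2\eps\|x\|^2 .
\]
This proves \eqref{eq:D1}. Finally, $\|w\|\le M\|v\|$, so
\[
\|x\|^2\le2\|U^ku+w\|^2+(2M^2+1)\|v\|^2\le(2M^2+1)\,(Q(k)+G(k))[x],
\]
which is \eqref{eq:D2}.
\end{proof}

\section{A refined form of the Kreiss matrix theorem}\label{sec:kreiss}

Throughout this section, $A$ is a $d\times d$ matrix with $\sup_{k\ge0}\|A^k\|\le M$. We write $X\lesssim Y$ if $Y\ge0$ and $X\le CY$ with $C$ depending only on $d$ and $M$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Put
\[
\eps(k):=\max\{\|A^k\|^2-1,0\},\qquad e(\rho):=(1-\rho)\sum_{j\ge0}\rho^j\eps(j+1)\quad(0\le\rho<1),
\]
and
\[
\bar\eps(k):=e\Bigl(1-\frac1{2k}\Bigr),\qquad k\ge1 .
\]
Thus $\bar\eps(k)$ is an average of the numbers $\eps(j)$, with weights that do not depend on $A$.

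\begin{theorem}\label{thm:kreiss}
There is a constant $K$, depending only on $d$ and $M$, such that $A$ has comparable dissipation with constant $K$ and error $K\bar\eps$.
\end{theorem}

We first prove a version for Abel sums, and return to integer times at the end.

\subsection{Abel sums}

Define positive linear maps on $d\times d$ matrices by
\[
\Phi(X):=A^*XA,\qquad\Psi_\rho:=\sum_{j\ge0}\rho^j\Phi^j,\qquad0\le\rho<1 .
\]
The resolvent identity reads
\begin{equation}\label{eq:res}
\Psi_\rho=\bigl(\mathrm{id}+(\rho-\sigma)\Phi\Psi_\rho\bigr)\Psi_\sigma,\qquad0\le\sigma\le\rho<1 .
\end{equation}
Consequently, any inequality $\Psi_\sigma(X)\le\Psi_\sigma(Y)$ between Hermitian matrices remains true when $\sigma$ is increased.

\begin{lemma}\label{lem:model}
For each $\rho\in[0,1)$ there are an invertible matrix $a_\rho$ and a positive linear map $\cR_\rho$ with the following properties.
\begin{enumerate}
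\item[(i)] $\Psi_\rho(X)=a_\rho^*\,\cR_\rho(X)\,a_\rho=\cR_\rho(a_\rho^*Xa_\rho)$ for all $X$.
\item[(ii)] If $X\ge0$, then $X\le d\,\cR_\rho(X)$ and $\cR_\rho(\cR_\rho(X))\le d\,\cR_\rho(X)$. Moreover, $\cR_\rho(I)\approx I$.
\item[(iii)] If $b:=(1-\rho)^{1/2}a_\rho$, $X\ge0$, and $q$ is a polynomial, then
\[
q(b)^*\,\cR_\rho(X)\,q(b)\le\max_{|z|\le2\sqrt d}|q(z)|^2\ \cR_\rho(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S:=\sqrt\rho\,A$, with eigenvalues $\lambda_1,\dots,\lambda_d$, so that $|\lambda_i|\le\sqrt\rho$. For each vector $x$, the map $g\mapsto g(S)x$ is bounded from the Hardy space $H^2$ to $\CC^d$. The trace does not depend on the basis, so
\begin{equation}\label{eq:basis}
\Psi_\rho(X)=\sum_jg_j(S)^*Xg_j(S)
\end{equation}
for every orthonormal basis $(g_j)$ of $H^2$.

Let $\Theta$ be the Blaschke product with zeros $\lambda_1,\dots,\lambda_d$, so that $\Theta(S)=0$. The space $H^2\ominus\Theta H^2$ has the orthonormal basis
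\[
f_i(z)=\frac{(1-|\lambda_i|^2)^{1/2}}{1-\bar\lambda_iz}\prod_{l<i}\frac{z-\lambda_l}{1-\bar\lambda_lz},\qquad i=1,\dots,d .
\]
Thus $\Psi_\rho(X)=\sum_{i\le d}f_i(S)^*Xf_i(S)$. By the Fej\'er--Riesz theorem there is a rational function $a$, with no zeros or poles in the closed unit disc, such that $|a|^2=\sum_i|f_i|^2$ on $\TT$. We have
\[
\|a\|_{H^2}^2=d,\qquad\|a\|_\infty^2\le\frac{4d}{1-\rho},\qquad\|f_i/a\|_\infty\le1 .
\]
Set $a_\rho:=a(S)$ and
\[
\cR_\rho(X):=\sum_{i=1}^d(f_i/a)(S)^*\,X\,(f_i/a)(S).
\]
Then (i) is clear. Applying \eqref{eq:basis} to a basis that contains $a/\sqrt d$, we get $a_\rho^*Xa_\rho\le d\,\Psi_\rho(X)$ for $X\ge0$. This means that $X\le d\,\cR_\rho(X)$.

Suppose that $Y\ge0$ and $S^*YS\le Y$. Von Neumann's inequality, for the seminorm defined by $Y$, gives $f(S)^*Yf(S)\le\|f\|_\infty^2Y$ whenever $f$ is holomorphic near the closed disc. In particular $\cR_\rho(Y)\le dY$. This applies to $Y=\cR_\rho(X)$ with $X\ge0$, because $S^*\Psi_\rho(X)S=\Psi_\rho(X)-X$ and $a_\rho$ commutes with $S$. We obtain (iii) and the second inequality in (ii). It also applies to a matrix $P$ with $I\le P\lesssim I$ and $A^*PA\le P$, which exists by Kreiss's theorem. Hence $\cR_\rho(I)\le\cR_\rho(P)\le dP\lesssim I$.
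\end{proof}

Let $D:=I-A^*A$ and $Q(k):=\Phi^k(I)$. Then
\begin{equation}\label{eq:PsiD}
\Psi_\rho(D)=I-(1-\rho)\Psi_\rho(A^*A)=(1-\rho)\sum_{j\ge1}\rho^{j-1}\bigl(I-Q(j)\bigr).
\end{equation}
Let $\mu_*(\sigma)$ be the least $\mu\ge0$ such that $\Psi_\sigma(D+\mu)\ge0$. By \eqref{eq:res}, $\mu_*$ is nonincreasing. To estimate it, put $X:=(1-\sigma)\Psi_\sigma(A^*A)$. Then $X\le1+e(\sigma)$, so
\[
\Psi_\sigma(D)=I-X\ge-e(\sigma)X\ge-M^2(1-\sigma)e(\sigma)\Psi_\sigma(I).
\]
Therefore $\mu_*(\sigma)\le M^2(1-\sigma)e(\sigma)$.

We work with the set of scales $\Omega:=\{0\}\cup[\frac12,1)$. Define
\[
\mu(0):=\mu_*(0)=\eps(1),\qquad\mu(\rho):=\mu_*(2\rho-1)\quad(\rho\ge\tfrac12),\qquad B_\rho:=\Psi_\rho\bigl(D+2\mu(\rho)\bigr).
\]
The function $\mu$ is nonincreasing on $\Omega$, and $\mu\ge\mu_*$. For $\rho\ge\frac12$ we also have $e(2\rho-1)\le2e(\rho)\le2M^2$. Hence, for all $\rho\in\Omega$,
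\begin{equation}\label{eq:mu}
\mu(\rho)\lesssim(1-\rho)e(\rho),\qquad\mu(\rho)\Psi_\rho(I)\lesssim e(\rho),\qquad\mu(\rho)\Psi_\rho(I)\le B_\rho\lesssim I .
\end{equation}

\subsection{One time scale}

The matrix $D+2\mu(\rho)$ need not be positive. The next lemma replaces it by a positive matrix with a comparable Abel sum.

\begin{lemma}\label{lem:one}
Let $\frac12\le\rho<1$ and $U_\rho:=(a_\rho^{-1})^*B_\rho\,a_\rho^{-1}$. Then $\cR_\rho(U_\rho)\approx U_\rho$ and $U_\rho\gtrsim\mu(\rho)$.
\end{lemma}

\begin{proof}
We omit the index $\rho$ from $B$, $U$, $\cR$ and $\Psi$, and let $b$ be as in Lemma~\ref{lem:model}(iii). By \eqref{eq:mu} and Lemma~\ref{lem:model}, $U\ge\mu(\rho)\cR(I)\gtrsim\mu(\rho)$. Put $J:=\cR(B)=a_\rho^*\cR(U)a_\rho$. We know that $B\le dJ$ and $J\lesssim I$, and we must prove that $J\lesssim B$.

\smallskip
\noindent\textbf{Step 1. The estimate on the range of $b$.} Let $Y:=\Psi_{2\rho-1}(D+2\mu(\rho))\ge0$. By \eqref{eq:res},
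\[
B=Y+(1-\rho)\Phi\Psi(Y).
\]
We have $\Psi(Y)=Y+\rho\,\Phi\Psi(Y)$ and $(1-\rho)\Psi(Y)=b^*\cR(Y)b$. Since $\rho\ge\frac12$, it follows that
\[
b^*\cR(Y)b\le B\le Y+2b^*\cR(Y)b\lesssim\cR(Y).
\]
Applying $\cR$ to the upper estimate gives $J\lesssim\cR(Y)$. Therefore
\begin{equation}\label{eq:range}
b^*Bb\le d\,b^*Jb\lesssim B .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The estimate where $b$ is small.} By \eqref{eq:PsiD},
\[
I\le B+M^2(1-\rho)\Psi(I)\lesssim B+b^*b .
\]
Iterating this and using \eqref{eq:range}, we find $C_1=C_1(d,M)$ such that
\begin{equation}\label{eq:small}
\|v\|^2\le C_1B[v]+C_1\|b^rv\|^2,\qquad v\in\CC^d,\quad1\le r\le d .
\end{equation}
By Lemma~\ref{lem:model}(iii) with $X=I$, we have $\|b\|\lesssim1$. So there is $\gamma=\gamma(d,M)>0$ such that
\[
C_1\bigl((\|b\|+\gamma)^r-\|b\|^r\bigr)^2\le\tfrac12,\qquad1\le r\le d .
\]
Let $\beta_1,\dots,\beta_d$ be the eigenvalues of $b$, numbered so that $|\beta_i|\le\gamma$ exactly when $i\le r$, where $0\le r\le d$. Given $x\in\CC^d$, put
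\[
v:=\prod_{i>r}(I-b/\beta_i)\,x .
\]
By the Cayley--Hamilton theorem, $\prod_{i\le r}(b-\beta_i)v=0$. If $r=0$, then $v=0$. Otherwise, expanding the product gives $\|b^rv\|\le((\|b\|+\gamma)^r-\|b\|^r)\|v\|$. In both cases \eqref{eq:small} yields $\|v\|^2\le2C_1B[v]$.

\smallskip
\noindent\textbf{Step 3. Conclusion.} We have $x-v=q(b)bx$, where the degree and the coefficients of the polynomial $q$ are bounded in terms of $d$ and $M$. By Lemma~\ref{lem:model}(iii) and \eqref{eq:range},
\[
B[x-v]\le d\,J[x-v]\lesssim J[bx]\lesssim B[x].
\]
Hence $B[v]\lesssim B[x]$, and so $J[v]\lesssim\|v\|^2\lesssim B[x]$. Finally, $J[x]\le2J[v]+2J[x-v]\lesssim B[x]$.
\end{proof}

\subsection{All time scales}

\begin{proposition}\label{prop:all}
There is a positive matrix $W$ such that, for all $\rho\in\Omega$,
\begin{equation}\label{eq:all}
\Psi_\rho(W)\lesssim B_\rho\lesssim\Psi_\rho\bigl(W+\mu(\rho)\bigr).
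\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Finitely many scales.} Let $0=\rho_0<\rho_1<\dots<\rho_l$ belong to $\Omega$, and put $\mu_i:=\mu(\rho_i)$. We show by induction on $l$ that there is $W\gtrsim\mu_l$ satisfying \eqref{eq:all} at $\rho_0,\dots,\rho_l$. In this step the constants may also depend on $l$, but not on the scales. For $l=0$ take $W=D+2\mu_0$.

Suppose that $W$ has been found for $\rho_0,\dots,\rho_{l-1}$. Write $\rho=\rho_l$, $\cR=\cR_\rho$, $U=U_\rho$ and $\nu=\mu_{l-1}$. Since $W\gtrsim\nu$, we have $\Psi_{\rho_{l-1}}(W)\approx\Psi_{\rho_{l-1}}(D+2\nu)$. By \eqref{eq:res}, and since $\nu\ge\mu_l\ge\mu_*(\rho)$,
\[
\Psi_\rho(W)\approx\Psi_\rho(D+2\nu)\approx B_\rho+\nu\Psi_\rho(I).
\]
By Lemma~\ref{lem:model}, this says that
\begin{equation}\label{eq:RW}
\cR(W)\approx U+\nu .
\end{equation}
We claim that the parallel sum $W':=W:U$ works for $\rho_0,\dots,\rho_l$. Both $W$ and $U$ dominate a constant multiple of $\mu_l$, so $W'\gtrsim\mu_l$. Given $x$, choose $u$ and $v$ with
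\[
u+v=x,\qquad W'[x]=W[u]+U[v].
\]
Then
\begin{equation}\label{eq:uv}
\nu\|u\|^2\lesssim W[u]\le W'[x],\qquad U[v]\le W'[x].
\end{equation}

By \eqref{eq:RW} and \eqref{eq:uv},
\[
W[v]\lesssim U[v]+\nu\|v\|^2\lesssim W'[x]+\nu\|x\|^2 .
\]
Therefore $W'\le W\lesssim W'+\nu$. Since $\nu\le\mu_i$ for $i<l$, the matrix $W'$ still satisfies \eqref{eq:all} at $\rho_0,\dots,\rho_{l-1}$.

For the new scale put $J:=\cR(W')$. By Lemma~\ref{lem:one}, $J\le\cR(U)\lesssim U$. By \eqref{eq:RW}, $U\lesssim\cR(W'+\nu)\lesssim J+\nu$. Since $W'\le dJ$, the estimates \eqref{eq:uv} give
\[
J[v]\lesssim U[v]\lesssim J[x].
\]
Hence $J[u]\lesssim J[x]$, and then
\[
U[u]\lesssim J[u]+\nu\|u\|^2\lesssim J[x].
\]
It follows that $U[x]\lesssim J[x]$. Thus $J\approx U$, that is, $\Psi_\rho(W')\approx B_\rho$. This completes the induction.

\smallskip
\noindent\textbf{Step 2. Helly's theorem.} Let $C$ be a constant that works in Step 1 for all $l\le d^2+1$. For $\rho\in\Omega$ consider the set of all $W\ge0$ such that
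\[
\Psi_\rho(W)\le CB_\rho,\qquad B_\rho\le C\,\Psi_\rho\bigl(W+\mu(\rho)\bigr).
\]
This set is closed and convex, and it is bounded because $W\le\Psi_\rho(W)$. It lies in the space of Hermitian matrices, which has real dimension $d^2$. By Step 1, any $d^2+1$ of these sets have a common point. By Helly's theorem, all of them do.
\end{proof}

\subsection{Return to integer times}

The following estimate is a variant of Tur\'an's first main theorem \cite{Turan}. We include the short proof.

\begin{lemma}\label{lem:turan}
Let $S$ be a linear map on a space of dimension $s$, with spectrum in the closed unit disc. Let $f(j)=\ell(S^ju)$ for a vector $u$ and a linear functional $\ell$. Then
\[
\sum_{j\ge0}\Bigl(1-\frac1{2k}\Bigr)^j|f(j)|\le C_s\sum_{j=0}^{k-1}|f(j)|,\qquad k\ge s,
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Put $\Sigma(l):=\sum_{j<l}|f(j)|$. For $l\ge s$ and integers $1\le h\le l/s$, the Cayley--Hamilton theorem for $S^h$ gives
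\[
|f(l)|\le\sum_{i=1}^s\binom si|f(l-ih)|.
\]
Averaging over $h$ yields $|f(l)|\le\gamma\,\Sigma(l)/l$ with $\gamma=s2^{s+1}$. Hence $\Sigma(l+1)\le(1+1/l)^\gamma\Sigma(l)$, and so $\Sigma(l)\le\max\{1,l/k\}^\gamma\,\Sigma(k)$ for all $l$. It remains to use the identity $\sum_j\rho^j|f(j)|=(1-\rho)\sum_{l\ge1}\rho^{l-1}\Sigma(l)$ with $\rho=1-1/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kreiss}]
Take $W$ from Proposition~\ref{prop:all}, and put
\[
G(k):=\sum_{j<k}\Phi^j(W),\qquad\Delta(k):=I-Q(k).
\]
The letter $C$ denotes positive constants depending only on $d$ and $M$. Since $Q(l)\le(1+\eps(l-j))Q(j)$ for $j\le l$, we have
\begin{equation}\label{eq:almost}
-\eps(j)\le\Delta(j)\le\Delta(l)+M^2\eps(l-j),\qquad0\le j\le l .
\end{equation}

\smallskip
\noindent\textbf{Step 1. The estimate \eqref{eq:D1} for $k\le d^2$.} At $\rho=0$, \eqref{eq:all} says that
\[
W\lesssim D+2\eps(1)\lesssim W+\eps(1).
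\]
Apply $\sum_{j<k}\Phi^j$, which maps $D$ to $\Delta(k)$ and $I$ to a matrix bounded by $d^2M^2$. Since $\eps(1)\le2k\,\bar\eps(k)$, we obtain \eqref{eq:D1} with error $C\bar\eps(k)$.

\smallskip
\noindent\textbf{Step 2. The estimate \eqref{eq:D1} for $k>d^2$.} Let $\rho=1-1/(2k)$, so that $\rho^j\ge\frac12$ for $j\le k$. Lemma~\ref{lem:turan}, applied to $S=\Phi$, shows that $\Psi_\rho(W)\approx G(k)$. Thus \eqref{eq:mu} and \eqref{eq:all} give
\begin{equation}\label{eq:GPsi}
G(k)\lesssim\Psi_\rho(D)+C\bar\eps(k),\qquad\Psi_\rho(D)\lesssim G(k)+\bar\eps(k).
\end{equation}
It remains to compare $\Psi_\rho(D)$ with $\Delta(k)$.

In the sum \eqref{eq:PsiD}, use $\Delta(j)\ge-\eps(j)$ for $j<k$ and $\Delta(j)\ge\Delta(k)-M^2\eps(j-k)$ for $j\ge k$. This gives
\[
\Psi_\rho(D)\ge\rho^{k-1}\Delta(k)-(M^2+1)\bar\eps(k).
\]
Together with \eqref{eq:GPsi}, it proves the upper estimate in \eqref{eq:D1}.

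For the lower estimate, fix a unit vector $x$. The sequence $f(j)=\Delta(j+1)[x]$ is of the form considered in Lemma~\ref{lem:turan}, with $S=1\oplus\Phi$ and $s=d^2+1$. By \eqref{eq:PsiD} and \eqref{eq:almost},
\[
\Psi_\rho(D)[x]\lesssim\frac1k\sum_{j=1}^k\bigl|\Delta(j)[x]\bigr|
\le\frac1k\sum_{j=1}^k\bigl(\Delta(j)[x]+2\eps(j)\bigr)\le\Delta(k)[x]+C\bar\eps(k).
\]
Here we used $\frac1k\sum_{j\le k}\eps(j)\le4\bar\eps(k)$. Now apply \eqref{eq:GPsi}.

\smallskip
\noindent\textbf{Step 3. The estimate \eqref{eq:D2}.} Fix $k$, and let $\rho\in[\frac12,1)$ be arbitrary. By \eqref{eq:PsiD}, \eqref{eq:mu} and \eqref{eq:all},
\[
I\lesssim\Psi_\rho(W)+(1-\rho)\Psi_\rho(I)\lesssim I .
\]
For every $X\ge0$ we have $\Psi_\rho(X)\le\sum_{j<k}\Phi^j(X)+\Phi^k\Psi_\rho(X)$. Consequently,
\[
I\lesssim G(k)+(1-\rho)kM^2+Q(k).
\]
Letting $\rho\to1$ finishes the proof.
\end{proof}

\section{Similarity to contraction semigroups on infinite tensor products}\label{sec:main}

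We now combine Theorems~\ref{thm:criterion} and~\ref{thm:kreiss}. One difficulty remains. In a bounded product, the growth of some factors may be hidden by the decay of others, so the factors must first be balanced.

\subsection{Finite products of matrices}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
By Lemma~\ref{lem:limits}(ii), we may replace $A_1$ by $rA_1$ with $0<r<1$, and so assume that $\|A^k\|\to0$. Let $\tau\ge0$ be the largest integer with $\|A^\tau\|\ge\frac12$. If $\tau=0$, then $A$ is a contraction. So let $\tau\ge1$, and note that
\[
\frac1{2M}\le\|A^k\|\le M,\qquad0\le k\le\tau .
\]

\smallskip
\noindent\textbf{Step 1. Balancing.} Put $\tilde A_n:=\|A_n^\tau\|^{-1/\tau}A_n$ and
\[
g(k):=\bigl(\log\|\tilde A_n^k\|\bigr)_{n=1}^N\in\ell^1_N,\qquad0\le k\le\tau .
\]
Then $g(0)=g(\tau)=0$. If $i+j\le\tau$, all coordinates of $g(i)+g(j)-g(i+j)$ are nonnegative. Therefore
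\[
\|g(i)+g(j)-g(i+j)\|_1=\log\frac{\|A^i\|\,\|A^j\|}{\|A^{i+j}\|}\le c:=\log(2M^3).
\]
Choose $k$ so as to maximize $\|g(k)\|_1$. If $2k\le\tau$, then $\|2g(k)-g(2k)\|_1\le c$. If $2k>\tau$, use the pairs $(k,\tau-k)$ and $(\tau-k,2k-\tau)$ to get $\|2g(k)-g(2k-\tau)\|_1\le2c$. In both cases maximality gives $\|g(k)\|_1\le2c$.

Since $\|\tilde A_n^\tau\|=1$, we have $\|\tilde A_n^{k+\tau}\|\le\|\tilde A_n^k\|$ for all $k$. It follows that
\begin{equation}\label{eq:balanced}
\sum_{n=1}^N\max\bigl\{\|\tilde A_n^k\|^2-1,0\bigr\}\le e^{4c}-1,\qquad k\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2. A quasi-contractive norm.} By \eqref{eq:balanced}, each $\tilde A_n$ has power bound at most $e^{2c}$. By Theorem~\ref{thm:kreiss}, the $\tilde A_n$ have comparable dissipation with a common constant $K$, depending only on $d$ and $M$, and with errors $K\bar\eps_n$. Averaging \eqref{eq:balanced} gives $\sum_n\bar\eps_n(k)\le e^{4c}-1$ for all $k$.

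So Theorem~\ref{thm:criterion} applies to $\tilde A_1\otimes\dots\otimes\tilde A_N=\|A^\tau\|^{-1/\tau}A$. It provides $C=C(d,M)$ and a matrix $P_1$ with $I\le P_1\le C$ and
\[
A^*P_1A\le M^{2/\tau}P_1\le P_1+\frac{CM^2}\tau .
\]

\smallskip
\noindent\textbf{Step 3. A contractive norm.} We finish with a variant of Rota's construction \cite{Rota}; compare \cite[Theorem 3.5]{OT2}. Since $\|A^{\tau+1}\|<\frac12$, we have
\[
P_2:=\sum_{k\ge0}A^{*k}A^k\le\tfrac43(\tau+1)M^2,\qquad A^*P_2A=P_2-I .
\]
Therefore $P:=P_1+CM^2\tau^{-1}P_2$ satisfies $A^*PA\le P$ and $I\le P\le C(1+3M^4)$.
\end{proof}

\subsection{Infinite products}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sections}, $M$ is the bound of the tensor product, so $M<\infty$ is necessary. We prove that it is sufficient.

\smallskip
\noindent\textbf{Step 1. Finite products of subhomogeneous operators.} We claim that Theorem~\ref{thm:matrix} holds, with the same constant, for $d$-subhomogeneous operators $A_1,\dots,A_N$. The direct sum of the irreducible representations of a $C^*$-algebra is faithful, and the spatial tensor norm does not depend on the choice of faithful representations. So for every matrix-valued polynomial $p$,
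\[
\|p(A_1\otimes\dots\otimes A_N)\|=\sup_{\pi_1,\dots,\pi_N}\bigl\|p\bigl(\pi_1(A_1)\otimes\dots\otimes\pi_N(A_N)\bigr)\bigr\|,
\]
where $\pi_n$ runs over the irreducible representations of the unital $C^*$-algebra generated by $A_n$. In particular, each product of matrices on the right has power bound at most $M$. The claim follows from Theorem~\ref{thm:matrix} and \eqref{eq:paulsen}.

\smallskip
\noindent\textbf{Step 2. Infinite products of operators.} Let $A$ be a nonzero infinite tensor product of operators $A_n$, with $\sup_k\|A^k\|\le M$.

In case (b) we have $\|A_n^k\|\ge1$ for all $n$ and $k$. By \eqref{eq:sections}, every $A^{(N)}$ has power bound at most $M$. Proposition~\ref{prop:triangular} and Lemma~\ref{lem:limits} then bound $\cC(A)$ in terms of $M$.

In case (a), fix $0<r<1$ and choose $k_0\ge1$ with $\|(rA)^{k_0}\|<1$. By \eqref{eq:sections}, for all large $N$,
\[
\|(rA^{(N)})^{k_0}\|\le1,\qquad\|(rA^{(N)})^k\|\le2M\quad(k\le k_0).
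\]
So $rA^{(N)}$ has power bound at most $2M$, and $\cC(rA^{(N)})\le K(d,2M)$ by Step 1. Letting first $N\to\infty$ and then $r\to1$, we get $\cC(A)\le K(d,2M)$ from Lemma~\ref{lem:limits}.

\smallskip
\noindent\textbf{Step 3. Semigroups.} For small $h>0$ the operator $T(h)$ is nonzero, and Step 2 bounds $\cC(T(h))$ independently of $h$. By Lemma~\ref{lem:limits}(iii), the same bound holds for $\cC(\cT)$. Finally, $(e^{-\omega t}T(t))_{t\ge0}$ is bounded for some $\omega$. It is the tensor product obtained by rescaling the first factor, and rescaling preserves (a). Hence $\cT\in\SQC(H)$ under (a).
\end{proof}

\begin{example}\label{ex:qubit}
Let $H_n=\CC^2$, $y_n=(1,0)$, $\alpha_n\ge0$, $\operatorname{Re}\lambda_n\le0$, and
\[
T_n(t)=\begin{pmatrix}1&\alpha_n(1-e^{\lambda_nt})\\0&e^{\lambda_nt}\end{pmatrix}.
\]
Assume that $\cT=\bigotimes_n^{\by}\cT_n$ is a $C_0$-semigroup. For $|z|\le1$, the number $\eps=\bigl\|\bigl(\begin{smallmatrix}1&w\\0&z\end{smallmatrix}\bigr)\bigr\|^2-1$ solves
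\[
\eps(\eps+1-|z|^2)=|w|^2(1+\eps).
\]
So $\eps$ is comparable to $|w|^2/(|w|+1-|z|^2)$ as long as either quantity stays bounded. By Theorem~\ref{thm:main}, $\cT\in\SC$ if and only if
\[
\sup_{t>0}\sum_{n\in\NN}\frac{\alpha_n^2\,|1-e^{\lambda_nt}|^2}{\alpha_n|1-e^{\lambda_nt}|+1-|e^{\lambda_nt}|^2}<\infty,
\]
where $0/0:=0$. If all $\lambda_n$ are negative, this means that $\sum_n\alpha_n^2<\infty$. That case contains both examples of \cite[Theorem 7.8]{OT2} and removes the smallness assumption made there. If all $\lambda_n$ are imaginary and nonzero, averaging in $t$ shows that the condition is $\sum_n\alpha_n<\infty$.
\end{example}

\section{Sharpness of the product condition}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp} we first construct a scalar sequence with suitable properties, and then realize it by matrices.

A triple $(A,x,y)$, consisting of a Hilbert space operator and two vectors, \emph{realizes} a sequence $\phi=(\phi(k))_{k\ge0}$ if $\phi(k)=\langle A^kx,y\rangle$ for all $k$. For $M\ge1$, put
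\[
\|\phi\|_{(M)}:=\inf\bigl\{\|x\|\,\|y\|:\ (A,x,y)\text{ realizes }\phi,\ \sup\nolimits_k\|A^k\|\le M\bigr\}.
\]
Taking direct sums shows that $\|\cdot\|_{(M)}$ satisfies the triangle inequality. It is unchanged when $\phi(k)$ is multiplied by $\zeta^k$ with $\zeta\in\TT$. If $\phi(k)=\int\zeta^kh(\zeta)\,dm$ with $h\in L^1(\TT)$, then $\phi$ is realized by multiplication by $\zeta$ on $L^2(\TT)$, with $\|x\|^2=\|y\|^2=\|h\|_{L^1}$. In particular $\|\phi\|_{(M)}\le\|\phi\|_{\ell^1}$.

\subsection{Conditional bases and Riesz products}

\begin{lemma}\label{lem:basis}
For each $\beta\in(0,1)$ there are constants $M$ and $C$ such that
\[
\Bigl\|\Bigl(\sum_{j=1}^L\theta_j\,(r_j^k-r_{j-1}^k)\Bigr)_{k\ge0}\Bigr\|_{(M)}\le CL^\beta
\]
whenever $L\ge1$, $0<r_0<\dots<r_L<1$ and $\theta_1,\dots,\theta_L\in[-1,1]$.
\end{lemma}

\begin{proof}
By splitting into positive and negative parts and using convexity, we may assume that $\theta_j\in\{0,1\}$. The sum then telescopes to $\sum_{j=1}^l(-1)^js_j^k$, where $l\le L+1$ and $0<s_1<\dots<s_l<1$.

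Consider the weight $w(e^{it})=|\tan(t/2)|^{1-\beta}$. By the Helson--Szeg\H o theorem \cite{HS}, the Riesz projection is bounded on $L^2(w\,dm)$. So on $V=\operatorname{span}\{\zeta,\dots,\zeta^l\}\subset L^2(w\,dm)$, the coordinate projections $\Pi_j$ onto $\operatorname{span}\{\zeta^j,\dots,\zeta^l\}$ are bounded by a constant $M=M(\beta)$. Define $A\zeta^j=s_j\zeta^j$. Then
\[
A^k=s_1^k\Pi_1+\sum_{j=2}^l(s_j^k-s_{j-1}^k)\Pi_j,
\]
and hence $\|A^k\|\le M$.

Let $x(\zeta)=\zeta+\dots+\zeta^l$. Since $|x(e^{it})|\le\min\{l,\pi/|t|\}$ for $|t|\le\pi$, we have $\|x\|^2\le Cl^\beta$. The functional $f\mapsto\int f(\zeta)\overline{x(-\zeta)}\,dm$ on $V$ has norm at most $\|x\|$, because $w(-\zeta)=1/w(\zeta)$. Its value at $A^kx$ is $\sum_j(-1)^js_j^k$.
\end{proof}

\begin{proposition}\label{prop:riesz}
For each $N\in\NN$ there is $M\ge1$ with the following property. For every $\gamma>0$ there are a finitely supported sequence $\phi$ and a polynomial $p$ with $\max_\TT|p|\le1$ such that
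\begin{enumerate}
\item[(i)] $\phi$ is realized by a unitary operator and two vectors of norm at most one;
\item[(ii)] $\|\phi\|_{(M)}<\gamma$;
\item[(iii)] $\sum_k\widehat p(k)\,\phi(k)^N\ge\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M$ and $C$ from Lemma~\ref{lem:basis} with $\beta=1/(4N)$. Let $L$ and $q\ge3$ be large integers, and put $q_j:=q^{2j}$. For $|t|\le\frac14$ consider the Riesz product
\[
\nu_t(\zeta):=\prod_{j=1}^L\bigl(1+t(\zeta^{q_j}+\zeta^{-q_j})\bigr),
\]
which is a probability density. Let $\Gamma$ be the set of integers $k=\sum_j\xi_jq_j$ with $\xi_j\in\{-1,0,1\}$. This representation is unique, and we put $w(k):=\sum_j|\xi_j|$. Then $\int\zeta^k\nu_t\,dm$ equals $t^{w(k)}$ for $k\in\Gamma$ and vanishes otherwise. Define
\[
\phi_t(k):=\frac12\int\zeta^k(\nu_t-\nu_{-t})\,dm,\qquad k\ge0 .
\]
So $\phi_t(k)=t^{w(k)}$ if $k\in\Gamma$ and $w(k)$ is odd, and $\phi_t(k)=0$ otherwise. In particular $\phi_t^N=\phi_{t^N}$. We take $\phi:=\phi_t$ with $t=L^{-1/(2N)}$. Property (i) is clear.

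\smallskip
\noindent\textbf{Proof of (ii).} Put $r_j:=\exp(-q^{-2j-1})$ for $0\le j\le L$. For $1\le j\le L$, put
\[
\chi_j(k):=r_j^k-r_{j-1}^k,\qquad\theta_j(\zeta):=\frac{t(\zeta^{q_j}+\zeta^{-q_j})}{1+t(\zeta^{q_j}+\zeta^{-q_j})}\in[-4|t|,4|t|].
\]
Define
\[
\psi_t(k):=\int\zeta^k\sum_{j=1}^L\theta_j(\zeta)\chi_j(k)\,\nu_t(\zeta)\,dm,\qquad k\ge0 .
\]
The integrand is a continuous $\ell^1$-valued function of $\zeta$. So Lemma~\ref{lem:basis} and the triangle inequality give $\|\psi_t\|_{(M)}\le4C|t|L^\beta$. The same holds with $-t$ in place of $t$.

The integral $\int\zeta^k\theta_j\nu_t\,dm$ equals $t^{w(k)}$ if $k\in\Gamma$ and $\xi_j\ne0$, and it vanishes otherwise. Hence $\psi_t$ is supported on the positive elements of $\Gamma$, and for these
\[
\psi_t(k)=t^{w(k)}\sum_{j:\ \xi_j\ne0}\chi_j(k).
\]
Fix the digits of such a $k$, and let $i$ be the largest index with $\xi_i\ne0$. Then $q_i/2\le k\le2q_i$. As $q\to\infty$, we have $r_j^k\to1$ for $j\ge i$ and $r_j^k\to0$ for $j<i$. So the last sum tends to $1$.

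There are fewer than $3^L$ choices of digits. Therefore $\|\phi_t-\frac12(\psi_t-\psi_{-t})\|_{\ell^1}\to0$ as $q\to\infty$, with $L$ fixed. Since $tL^\beta=L^{-1/(4N)}$, we obtain (ii) by choosing first $L$ and then $q$ large.

\smallskip
\noindent\textbf{Proof of (iii).} We use the Rudin--Shapiro recursion, as in Fournier \cite{Fournier}. Let $u:=t^N=L^{-1/2}$. Define functions on $\TT$ by $f_0=0$, $g_0=1$ and
\[
f_j=f_{j-1}+u\,\zeta^{q_j}\,\overline{g_{j-1}},\qquad g_j=g_{j-1}-u\,\zeta^{q_j}\,\overline{f_{j-1}} .
\]
By induction, $f_j$ and $g_j$ are analytic polynomials with real coefficients, their frequencies are elements of $\Gamma$ involving only $q_1,\dots,q_j$, and $|f_j|^2+|g_j|^2=(1+u^2)^j$. In particular $|f_L|\le\sqrt e$. The formula for the coefficients of the Riesz product gives, again by induction,
\[
\int(g_j+\mathrm if_j)\,\nu_{\pm u}\,dm=(1\pm\mathrm iu^2)^j .
\]
Thus, for $p:=f_L/\sqrt e$,
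\[
\sum_k\widehat p(k)\phi(k)^N=\frac12\int p\,(\nu_u-\nu_{-u})\,dm=\frac{\operatorname{Im}(1+\mathrm i/L)^L}{\sqrt e}.
\]
As $L\to\infty$, this tends to $(\sin1)/\sqrt e>\frac12$.
\end{proof}

\subsection{Realization by matrices}

For positive definite matrices $X,Y$ and $0<\theta<1$, let
\[
X\#_\theta Y:=X^{1/2}(X^{-1/2}YX^{-1/2})^\theta X^{1/2}
\]
be the weighted geometric mean. We use the following standard properties \cite{KA}. One has $(X\#_\theta Y)^{-1}=X^{-1}\#_\theta Y^{-1}$ and $(X\#_\theta Y)[v]\le X[v]^{1-\theta}Y[v]^\theta$. Moreover, if $S^*XS\le aX$ and $S^*YS\le bY$, then $S^*(X\#_\theta Y)S\le a^{1-\theta}b^\theta\,X\#_\theta Y$.

\begin{proposition}\label{prop:block}
Let $\delta>0$ and $a_1,\dots,a_N\in(0,\frac12]$. There are matrices $S_1,\dots,S_N$ and a polynomial $p$ with $\max_\TT|p|\le1$ such that
\[
\sup_k\|S_n^k\|\le1+\delta,\qquad\log\cC(S_n)\le3a_n,\qquad\|p(S_1\otimes\dots\otimes S_N)\|\ge\tfrac12\,e^{(a_1+\dots+a_N)/2}.
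\]
\end{proposition}

\begin{proof}
Take $M$ from Proposition~\ref{prop:riesz}. Choose $\theta\in(0,1)$ with $M^\theta\le1+\delta$, and then $\gamma>0$ with $\gamma^\theta\le\frac14$. Let $\phi$ and $p$ correspond to this $\gamma$.

\smallskip
\noindent\textbf{Step 1. Two norms on one space.} Let $S$ be the left shift on sequences, and let $V$ be the finite-dimensional space spanned by the $S^j\phi$, $j\ge0$. Fix an auxiliary inner product on $V$, and let $\ell\in V$ represent evaluation at $0$. Then $\phi(k)=\langle S^k\phi,\ell\rangle$.

Let $(A,x,y)$ realize $\phi$, with $A$ power bounded. The map $v\mapsto(\langle A^kv,y\rangle)_{k\ge0}$ sends $\operatorname{span}\{A^jx:j\ge0\}$ onto $V$, is bounded, and intertwines $A$ with $S$. In the resulting Hilbertian quotient norm on $V$ we have $\|S^k\|\le\|A^k\|$, $\|\phi\|\le\|x\|$, and evaluation at $0$ has norm at most $\|y\|$.

We apply this to the realizations given by (i) and (ii) of Proposition~\ref{prop:riesz}, scaled so that $\|x\|=\|y\|$. We obtain positive definite operators $P$ and $Q$ on $V$ such that
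\begin{align*}
S^*PS&\le P,&P[\phi]&\le1,&P^{-1}[\ell]&\le1,\\
S^{*k}QS^k&\le M^2Q,&Q[\phi]&\le\gamma,&Q^{-1}[\ell]&\le\gamma .
\end{align*}

\smallskip
\noindent\textbf{Step 2. Mixing the norms.} Put $Q':=(P\#_\theta Q):(4P)$. The properties of the geometric mean and of the parallel sum give
\[
S^{*k}Q'S^k\le(1+\delta)^2Q',\qquad Q'\le4P,\qquad Q'[\phi]\le\tfrac14,\qquad(Q')^{-1}[\ell]\le\tfrac12 .
\]
Let $S_n$ be the operator $S$ on $V$, equipped with the inner product defined by
\[
P_n:=(1-a_n)P+a_nQ'.
\]
Then $\sup_k\|S_n^k\|\le1+\delta$. Since $(1-a_n)P\le P_n\le(1+3a_n)P$, we have
\[
\cC(S_n)^2\le\frac{1+3a_n}{1-a_n}\le e^{5a_n}.
\]
Moreover, $P_n[\phi]\le1-a_n/2$, and $P_n^{-1}[\ell]\le1-a_n/2$ by the operator convexity of inversion. So $\phi$ is realized by $S_n$ with vectors $x_n,z_n$ such that $\|x_n\|\|z_n\|\le e^{-a_n/2}$. Finally,
\[
\Bigl\langle p(S_1\otimes\dots\otimes S_N)\bigotimes_nx_n,\ \bigotimes_nz_n\Bigr\rangle=\sum_k\widehat p(k)\phi(k)^N\ge\tfrac12 .\qedhere
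\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a_n:=\min\{c_n/3,1/2\}$, so that $\sum_na_n=\infty$. Partition $\NN$ into finite intervals $I_1,I_2,\dots$ with $\sum_{n\in I_j}a_n\ge j$. Proposition~\ref{prop:block} gives matrices $S_n$ on spaces $V_n$, and polynomials $p_j$ bounded by one on $\TT$, such that $\log\cC(S_n)\le c_n$ and
\[
\prod_{n\in I_j}\sup_k\|S_n^k\|\le(1+\delta)^{2^{-j}},\qquad\Bigl\|p_j\Bigl(\bigotimes_{n\in I_j}S_n\Bigr)\Bigr\|\ge\tfrac12e^{j/2}.
\]
Put $A_n:=1\oplus S_n$ on $\CC\oplus V_n$, and $y_n:=(1,0)$. Then $A:=\bigotimes_n^{\by}A_n$ is well defined, and the $A_n$ satisfy the required estimates. The subspace
\[
\bigotimes_{n\in I_j}V_n\otimes\bigotimes_{n\notin I_j}y_n
\]
is invariant for $A$, and $A$ acts on it as $\bigotimes_{n\in I_j}S_n$. Hence $\|p_j(A)\|\to\infty$, and $A$ is not polynomially bounded.

For semigroups we use the interpolation of Bhat and Skeide \cite{BS}. Extend $f\in L^2([0,1);V_n)$ to $(-\infty,1)$ by the rule $f(s-1)=S_nf(s)$, and put
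\[
(R_n(t)f)(s):=f(s-t),\qquad0\le s<1 .
\]
This is a $C_0$-semigroup. Each $R_n(t)$ is a rotation of $[0,1)$ followed by pointwise multiplication by powers of $S_n$. So $\sup_t\|R_n(t)\|\le\sup_k\|S_n^k\|$, and the similarity constant of the semigroup is at most $\cC(S_n)$. Also $R_n(1)=I\otimes S_n$.

Let $T_n(t):=1\oplus R_n(t)$ and $y_n:=(1,0)$. Then $\cT=\bigotimes_n^{\by}\cT_n$ is a $C_0$-semigroup bounded by $1+\delta$. As above, $\|p_j(T(1))\|\to\infty$, so $\cT\notin\SC$.
\end{proof}

\begin{remark}
Let $(d_n)$ be any unbounded sequence of dimensions. The matrices of Theorem~\ref{thm:sharp}, enlarged by zero blocks, can be placed along a subsequence, with identity matrices in the remaining positions. Together with Theorem~\ref{thm:main}, this shows that every power bounded infinite tensor product of $d_n\times d_n$ matrices is similar to a contraction if and only if $\sup_nd_n<\infty$.
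\end{remark}

\end{document}
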